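\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\indist}{\stackrel{d}{=}}

\begin{document}

\title[The Arratia--Tavar\'e identity]{A Short Proof of the Arratia--Tavar\'e
Identity for Random Combinatorial Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

{\small
The component counts of assemblies, multisets and selections are distributed
as independent random variables conditioned on a weighted sum. Arratia and
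Tavar\'e (1994) proved that the total variation distance between any
subfamily of the counts and the corresponding independent variables equals
the distance between one weighted sum and its conditioned version. We prove
this identity in full generality from a single equation, with no lemma: the
event that best separates the two processes can be written down, and it
depends only on the weighted sum. The same argument gives the versions for
refined, biased and further conditioned processes. The ingredients are
classical, and the contribution is the shorter route.

\medskip
\noindent Keywords: total variation, conditioning relation, assemblies,
multisets, selections

\noindent MSC classification: 60C05, 05A16
}

\section{Introduction}\label{intro}

A permutation breaks into cycles, a set partition into blocks, and a
polynomial into irreducible factors. Choose such an object uniformly among
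those of weight $n$, and let $C_i$ count its components of size $i$. The
counts are tied together by the constraint $\sum iC_i=n$, and for many
classes of objects this is the only source of their dependence. That is,
there are independent random variables $Z_1,\ldots,Z_n$ for which
\begin{equation}\label{CR}
(C_1,\ldots,C_n)\indist
\big((Z_1,\ldots,Z_n)\,\big|\,Z_1+2Z_2+\cdots+nZ_n=n\big).
\end{equation}
One then wants to know how much the conditioning affects the coordinates in a
given set $B$. Theorem 3 of Arratia and Tavar\'e (1994) answers that, in total
variation, it affects them exactly as much as it affects the single random
variable $\sum_{i\in B}iZ_i$.

This identity is the subject of the present note. Section \ref{cond} derives
the general form of (\ref{CR}), which is their Theorem 1. Section \ref{tv}
proves the identity, and can be read on its own. Sections \ref{refine} and
\ref{bias} treat its variants. No proof below appeals to an outside theorem.

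Relations such as (\ref{CR}) were used by Shepp and Lloyd (1966) for
permutations, by Holst (1979) for urn models, and by Fristedt (1993) for
integer partitions. The total variation identity is the starting point for
the estimates of Arratia, Stark and Tavar\'e (1995) and Arratia, Barbour and
Tavar\'e (2003) on logarithmic structures, of Pittel (1997a, 1997b) on
partitions, and of DeSalvo and Menz (2016) on structures obeying a local
central limit theorem.

We know three earlier ways to prove the identity. Arratia and Tavar\'e give
two. The first expands the distance as a sum over vectors, collects the
vectors of equal weight, and reassembles the conditional law of the weighted
sum. The second, the shortest we know, shows that the weighted sum is a
sufficient statistic. It then invokes their Theorem 2, which decides when a
functional preserves total variation distance. The third replaces that
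theorem by the general principle that sufficient statistics preserve the
distance; see Stam (1978) and Diaconis and Freedman (1987).

Our proof exhibits one event at which both distances are attained. Its two
ingredients are old. That the best event is the one where a likelihood ratio
exceeds 1 goes back to Neyman and Pearson (1933) and Scheff\'e (1947). The
likelihood ratio itself comes from Bayes' formula, and it also drives the
sampling method of Arratia and DeSalvo (2016). Both facts are recorded in
Section 3 of Arratia and Tavar\'e (1994). What we add is the observation that
they already finish the proof. Since the earlier proofs were short, the
saving is modest: it removes the computation from the first and the auxiliary
theorem from the other two.

\subsection{Notation}

We write $\BZ_+=\{0,1,2,\ldots\}$, $\bone(\cdot)$ for an indicator, and
$y^+=\max(y,0)$. The law of $X$ is $\law(X)$, equality in law is $\indist$,
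and $(X|A)$ has the law of $X$ given the event $A$. For a family indexed by a
finite set $I$ and for $B\subset I$, we put $\bZ_B=(Z_\alpha)_{\alpha\in B}$
and $\bw\cdot\bZ_B=\sum_{\alpha\in B}w(\alpha)Z_\alpha$. For
$x\in(0,\infty)^d$ and $y\in\BR^d$, $x^y$ means $x_1^{y_1}\cdots x_d^{y_d}$.
An event is {\em determined by} $X$ if it has the form $\{X\in G\}$.

\section{The conditioning relation}\label{cond}

Let $I$ be finite, and let functions $g_\alpha:\BZ_+\to[0,\infty)$, weights
$w(\alpha)\in\BR^d$ and a target $t\in\BR^d$ be given. Suppose that, for a
normalizing constant $f$, the process $\bC_I$ has law
\begin{equation}\label{Claw}
\BP(\bC_I=\ba)=f\,\bone(\bw\cdot\ba=t)\prod_{\alpha\in I}g_\alpha(a_\alpha),
\qquad \ba\in\BZ_+^I.
\end{equation}
Suppose also that, for some $x\in(0,\infty)^d$ and constants
$c_\alpha\in(0,\infty)$, the $Z_\alpha$ are independent with
\begin{equation}\label{Zlaw}
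\BP(Z_\alpha=k)=c_\alpha\,g_\alpha(k)\,x^{w(\alpha)k},\qquad k\in\BZ_+.
\end{equation}

\begin{theorem}[Arratia and Tavar\'e]\label{condthm}
Let $T=\bw\cdot\bZ_I$. Under (\ref{Claw}) and (\ref{Zlaw}),
\[
\BP(T=t)=f^{-1}x^t\prod_{\alpha\in I}c_\alpha,
\]
and $\bC_B\indist(\bZ_B|T=t)$ for every $B\subset I$.
\end{theorem}

\begin{proof}
Put $\kappa=f^{-1}x^t\prod c_\alpha>0$. Multiplying the probabilities
(\ref{Zlaw}) gives
\[
\BP(\bZ_I=\ba,\,T=t)=\kappa\,\BP(\bC_I=\ba),\qquad\ba\in\BZ_+^I.
\]
Summing over $\ba$ shows that $\kappa=\BP(T=t)$. Divide by $\kappa$ and
restrict to $B$.
\end{proof}

This is the original argument in condensed form. For the combinatorial
examples take $I=\{1,\ldots,n\}$, $w(i)=i$ and $t=n$. If there are $m_i$
possible components of size $i$, the standard counting formulas have the form
(\ref{Claw}), with $g_i(k)$ equal to
\begin{equation}\label{three}
\frac{(m_i/i!)^k}{k!},\qquad \binom{m_i+k-1}{k},\qquad \binom{m_i}{k}
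\end{equation}
for assemblies, multisets and selections. The $Z_i$ are then Poisson,
negative binomial (for $x<1$) and binomial, respectively.

\section{Total variation distance}\label{tv}

For random elements of a countable set, the total variation distance is
\[
\dtv(X,Y)=\max_G\big(\BP(X\in G)-\BP(Y\in G)\big),
\]
or equivalently half the $\ell^1$ distance between the two laws. In
particular, for an event $A$ of positive probability,
\begin{equation}\label{def}
\dtv\big((X|A),X\big)=\max_{F\text{ determined by }X}
\big(\BP(F|A)-\BP(F)\big).
\end{equation}

\begin{theorem}[Arratia and Tavar\'e]\label{main}
Let $I$ be finite, let $Z_\alpha$, $\alpha\in I$, be independent and
$\BZ_+$-valued, and let the weights $w(\alpha)$ lie in any linear space. Put
$T=\bw\cdot\bZ_I$, and assume that $\BP(T=t)>0$ and
$\bC_I\indist(\bZ_I|T=t)$. Then for every $B\subset I$, with
$R=\bw\cdot\bZ_B$,
\[
\dtv(\bC_B,\bZ_B)=\dtv\big((R|T=t),R\big).
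\]
\end{theorem}

\begin{proof}
Put $S=\bw\cdot\bZ_{I-B}$ and $\ell(r)=\BP(S=t-r)/\BP(T=t)$. Since $T=R+S$
and $S$ is independent of $\bZ_B$, every event $F$ determined by $\bZ_B$
satisfies
\begin{equation}\label{key}
\BP(F|T=t)-\BP(F)=\BE\big[(\ell(R)-1)\,\bone(F)\big].
\end{equation}
The right side is largest for $F=\{\ell(R)>1\}$. This event is determined by
$R$, which is a function of $\bZ_B$. With $A=\{T=t\}$, it therefore attains
the maximum in (\ref{def}) both for $X=\bZ_B$ and for $X=R$.
\end{proof}

\noindent{\bf Remark.} Written out for $F=\{\bZ_B\in G\}$, the use of
independence in (\ref{key}) is
\[
\BP(F,\,T=t)=\sum_{\ba\in G}\BP(\bZ_B=\ba)\,\BP(S=t-\bw\cdot\ba).
\]
The function $\ell$ is bounded, so there is no question of convergence.

\medskip

The proof also evaluates the distance, as $\BE(\ell(R)-1)^+$. Taking $F$ to
be the sure event in (\ref{key}) gives $\BE\,\ell(R)=1$. Hence
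\[
\dtv(\bC_B,\bZ_B)=\frac12\,\BE|\ell(R)-1|
=\frac12\sum_r\BP(R=r)\left|\frac{\BP(S=t-r)}{\BP(T=t)}-1\right|,
\]
which is the formula used in the applications cited in Section \ref{intro}.

\medskip
\noindent{\bf Discussion.} The proof never computes the law of $(R|T=t)$, and
never conditions on $R$. It needs no regrouping of a sum of absolute values,
no data-processing inequality and no lemma on sufficiency. The likelihood
ratio $\ell(R)$ is the one behind all the earlier proofs. Those proofs carry
the distance from one sample space to another, and must check that none of it
is lost on the way. In (\ref{def}) both distances are maxima of the same
function of $F$, over a larger and a smaller family of events, so it is
enough to see that the maximizer lies in the smaller family.

\section{Refining the processes}\label{refine}

The same event serves for every statistic that lies between $\bZ_B$ and $R$.

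\begin{corollary}\label{between}
In the setting of Theorem \ref{main}, let $h$ be a map on $\BZ_+^B$ such that
$\bw\cdot\ba$ is a function of $h(\ba)$. Then
\[
\dtv\big(h(\bC_B),h(\bZ_B)\big)=\dtv(\bC_B,\bZ_B).
\]
\end{corollary}

\begin{proof}
The event $\{\ell(R)>1\}$ is determined by $h(\bZ_B)$, so it attains the
maximum in (\ref{def}) for $X=h(\bZ_B)$ too.
\end{proof}

For example, count each of the $m_i$ possible components of size $i$
separately. The index set is now $\{(i,j):i\le n,\ j\le m_i\}$, the weights
are $w(i,j)=i$, and (\ref{Claw}) holds with $g_{(i,j)}$ given by
(\ref{three}) with $m_i$ replaced by 1. Theorems \ref{condthm} and \ref{main}
become Theorems 4 and 5 of Arratia and Tavar\'e (1994). Corollary
\ref{between}, with $h$ summing over $j$, shows why the refinement does not
increase the distance: the best event involves only the total weight of the
observed components.

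\section{Biasing and further conditioning}\label{bias}

Keep the hypotheses of Theorem \ref{main}, and take a second weight function
$\bu$ with values in $\BR^d$. Write
\[
U=\bu\cdot\bC_I,\qquad U_B=\bu\cdot\bZ_B,\qquad V=(U_B,R).
\]
Fix $\theta\in(0,\infty)^d$ with $\BE\theta^{U_I}<\infty$. Then
$\BE\theta^U\le\BE\theta^{U_I}/\BP(T=t)$ is finite as well. A subscript
$\theta$ indicates that the law of $\bC_I$ is reweighted by
$\theta^U/\BE\theta^U$, and that of $\bZ_I$ by
$\theta^{U_I}/\BE\theta^{U_I}$. The second density is a product over $I$, so
the $Z_\alpha$ remain independent. The next result combines Theorems 7, 8 and
9 of Arratia and Tavar\'e (1994).

\begin{theorem}[Arratia and Tavar\'e]\label{biasthm}
We have $\law_\theta(\bC_I)=\law_\theta(\bZ_I|T=t)$ and
\[
\BE\theta^U=\BE\theta^{U_I}\,\BP_\theta(T=t)/\BP(T=t).
\]
If $\BP(U=v)>0$ and $A=\{U_I=v,\,T=t\}$, then
\begin{align*}
\dtv\big(\law(\bC_B|U=v),\law_\theta(\bZ_B)\big)
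 &=\dtv\big(\law_\theta(V|A),\law_\theta(V)\big),\\
\dtv\big(\law(\bC_B|U=v),\law_\theta(\bC_B)\big)
 &=\dtv\big(\law_\theta(V|A),\law_\theta(V|T=t)\big).
\end{align*}
\end{theorem}

\begin{proof}
With $\kappa=\BP(T=t)\,\BE\theta^U/\BE\theta^{U_I}$, the definitions give
\[
\BP_\theta(\bZ_I=\ba,\,T=t)=\kappa\,\BP_\theta(\bC_I=\ba).
\]
Summing over $\ba$ and dividing by $\kappa$ proves the first two claims. The
bias is constant on $\{U=v\}$, so $\BP_\theta(A)>0$ and
\[
\law(\bC_B|U=v)=\law_\theta(\bC_B|U=v)=\law_\theta(\bZ_B|A).
\]
Let $A'$ be the sure event for the first distance and $\{T=t\}$ for the
second. In either case we must compare $\law_\theta(\bZ_B|A)$ with
$\law_\theta(\bZ_B|A')$. Put
\[
\ell(y,r)=\BP_\theta(U_{I-B}=v-y,\ S=t-r)/\BP_\theta(A),
\]
and let $\ell'(y,r)$ be $1$ in the first case and
$\BP_\theta(S=t-r)/\BP_\theta(T=t)$ in the second. Since $\bZ_B$ and
$\bZ_{I-B}$ are independent, every $F$ determined by $\bZ_B$ satisfies
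\[
\BP_\theta(F|A)-\BP_\theta(F|A')
=\BE_\theta\big[(\ell(V)-\ell'(V))\,\bone(F)\big].
\]
This is largest for $F=\{\ell(V)>\ell'(V)\}$, which is determined by $V$. The
maxima over events determined by $\bZ_B$ and by $V$ therefore agree.
\end{proof}

\section{References}

\begin{verse}

ARRATIA, R., BARBOUR, A.D. and TAVAR\'E, S. (2003) {\em Logarithmic
Combinatorial Structures: a Probabilistic Approach}. European Mathematical
Society, Z\"urich.

ARRATIA, R. and DeSALVO, S. (2016) Probabilistic divide-and-conquer: a new
exact simulation method, with integer partitions as an example. {\em Combin.
Probab. Comput.} 25, 324--351. arXiv:1110.3856.

ARRATIA, R., STARK, D. and TAVAR\'E, S. (1995) Total variation asymptotics
for Poisson process approximations of logarithmic combinatorial assemblies.
{\em Ann. Probab.} 23, 1347--1388.

ARRATIA, R. and TAVAR\'E, S. (1994) Independent process approximations for
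random combinatorial structures. {\em Adv. Math.} 104, 90--154.
arXiv:1308.3279.

DeSALVO, S. and MENZ, G. (2016) A robust quantitative local central limit
theorem with applications to enumerative combinatorics and random
combinatorial structures. arXiv:1610.07664.

DIACONIS, P. and FREEDMAN, D. (1987) A dozen de Finetti-style results in
search of a theory. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 23,
397--423.

FRISTEDT, B. (1993) The structure of random partitions of large integers.
{\em Trans. Amer. Math. Soc.} 337, 703--735.

HOLST, L. (1979) A unified approach to limit theorems for urn models. {\em J.
Appl. Probab.} 16, 154--162.

NEYMAN, J. and PEARSON, E.S. (1933) On the problem of the most efficient
tests of statistical hypotheses. {\em Phil. Trans. Roy. Soc. A} 231,
289--337.

PITTEL, B. (1997a) On a likely shape of the random Ferrers diagram. {\em Adv.
Appl. Math.} 18, 432--488.

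PITTEL, B. (1997b) Random set partitions: asymptotics of subset counts. {\em
J. Combin. Theory A} 79, 326--359.

SCHEFF\'E, H. (1947) A useful convergence theorem for probability
distributions. {\em Ann. Math. Statist.} 18, 434--438.

SHEPP, L.A. and LLOYD, S.P. (1966) Ordered cycle lengths in a random
permutation. {\em Trans. Amer. Math. Soc.} 121, 340--357.

STAM, A.J. (1978) Distance between sampling with and without replacement.
{\em Statistica Neerlandica} 32, 81--91.

\end{verse}

\end{document}
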